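# A short proof of the Derdzinski–Maschler classification of special Kähler–Ricci potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derdzinski and Maschler proved that a compact Kähler manifold of complex dimension $m\ge2$ with a special Kähler–Ricci potential is a $\mathbb{CP}^1$-bundle or $\mathbb{CP}^m$, with an explicit metric of Calabi type. We give a short, self-contained proof of this theorem and its converse. The gradient flow identifies a dense open set with the holomorphic normal bundle of a critical manifold. Two differential forms on this bundle are invariant under dilations, so they equal their limits at the zero section. The first determines the potential and the second determines the metric.

## 1. The theorem

Manifolds are connected and all objects are smooth. We write $\omega=g(J\cdot,\cdot)$ and $d^cF=-dF\circ J$, so that $dd^c=2i\partial\bar\partial$.

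A *special Kähler–Ricci potential* on a Kähler manifold $(M,g)$ is a nonconstant real function $\tau$ such that:

- $J\nabla\tau$ is a Killing field;
- wherever $d\tau\ne0$, all nonzero vectors orthogonal to $\nabla\tau$ and $J\nabla\tau$ are eigenvectors of both $\nabla d\tau$ and the Ricci tensor.

We first recall the two families of examples from [DM2, §§17–18]. A *profile* is a smooth function $Q$ on a compact interval $I$, with distinct endpoints $\tau_0,\tau_1$ in either order, such that
$$Q>0\text{ on }I^\circ,\qquad Q(\tau_0)=Q(\tau_1)=0,\qquad Q'(\tau_0)=-Q'(\tau_1)=2a\neq0. \tag{1}$$
Fix a positive solution of
$$dr/d\tau=ar/Q. \tag{2}$$
It is a diffeomorphism $I^\circ\to(0,\infty)$, and $r\to0$ as $\tau\to\tau_0$.

Let $\pi:E\to N$ be a Hermitian holomorphic vector bundle, and let $E^\times$ be the complement of its zero section $N$. Identifying $r$ with the norm function makes $\tau$ and $Q$ functions on $E^\times$. Let $\mathcal V\subset TE^\times$ be the complex line field spanned by the radial vector field. In both families, $TE^\times=\mathcal V\oplus\mathcal H$ is a $g$-orthogonal splitting and
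$$g=\frac{Q}{a^2r^2}\operatorname{Re}\langle\,,\rangle\quad\text{on }\mathcal V .$$

**Family A.** The base $(N,h)$ is a compact Kähler manifold of complex dimension $m-1$, and is Einstein unless $m=2$. Choose either

- $\varepsilon=0$ and $f=1$, or
- a constant $c\notin I$, with $\varepsilon=\operatorname{sgn}(\tau-c)$ and $f=2|\tau-c|$.

The bundle $E$ is a line bundle whose Chern connection has curvature form $\Omega=-2\varepsilon a\,\omega_h$, in the normalization $\pi^*\Omega=-dd^c\log r$. The distribution $\mathcal H$ is the horizontal distribution, and $g=f\,\pi^*h$ on $\mathcal H$.

**Family B.** The base $N$ is a point and $E$ is a Hermitian vector space of dimension $m$. The distribution $\mathcal H$ is the Euclidean orthogonal complement of $\mathcal V$, and
$$g=\frac{2|\tau-\tau_0|}{|a|r^2}\operatorname{Re}\langle\,,\rangle\quad\text{on }\mathcal H .$$

The compactification $\mathbb P(E\oplus\mathbb C)$ of $E$ is a $\mathbb{CP}^1$-bundle over $N$ in family A, and is $\mathbb{CP}^m$ in family B.

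**Theorem** (Derdzinski–Maschler). *Let $m\ge2$.*

*(i) Let $\tau$ be a special Kähler–Ricci potential on a compact Kähler manifold $(M,g)$ of complex dimension $m$. Then there are data of family A or B, and a biholomorphism $M\cong\mathbb P(E\oplus\mathbb C)$, under which $g$ and $\tau$ are given on $E^\times$ by the formulas above.*

*(ii) Conversely, for all such data, $g$ and $\tau$ extend to a Kähler metric and a special Kähler–Ricci potential on $\mathbb P(E\oplus\mathbb C)$.*

## 2. Earlier proofs, and what is new

Part (i) is Theorem 29.2 of the 2002 preprint [DM2], and Theorem 16.3 of the published version. We use the preprint's numbering. The proof there builds on the local theory of [DM1] and analyses the normal exponential map of a critical manifold. That paper then applies the theorem to conformally Einstein metrics. We do not revisit this application.

Two later classifications are more general.

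- Apostolov, Calderbank, Gauduchon and Tønnesen-Friedman [ACGT] classify compact Kähler manifolds with hamiltonian 2-forms. These include the metrics above, apart from the case $\varepsilon=0$. Their proof uses the local classification in [ACG], the symplectic slice theorem, and a structure theory of rigid torus actions and their blow-ups.
- Derdzinski and Piccione [DP], following [D], extend the theorem to Killing potentials with geodesic gradients that satisfy an integrability condition. They again use the normal exponential map and Jacobi fields.

What is new here is the proof. Its core is the derivation of identities (6) and (7) below by scaling, before any global information about $\tau$ is known. The rest of the classification is read off from these identities. The table shows what this replaces.

| Task | In [DM2] | Here |
|---|---|---|
| $Q$ is a function of $\tau$ | Geodesic vector fields, connectedness of Morse–Bott level sets, Gauss's lemma (§§6, 7, 20, 22) | One dilation-invariant 1-form |
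| The metric and complex structure | Variations of geodesics and the differential of the normal exponential map (§§24, 26, 27) | A holomorphic linearization and one dilation-invariant 2-form |
| The global shape of $M$ | Morse–Bott theory, distance between critical manifolds, extension of isometries (§§7, 23, 28, 29) | An open-and-closed argument and an explicit map |
| The constant $c$, the curvature of $E$, the Einstein condition | Local results of [DM1] and curvature tensor identities (§§8, 25) | The Hessian on one level set, and the volume form |

No result of [DM1], [DM2] or the later classifications is assumed.

Several ingredients are borrowed, and are reproved here.

- In Step 1, the limiting argument adapts [D, Lemma 6.2], and the period argument is from [DM2, §21].
- Step 2 is an elementary case of the Białynicki-Birula decomposition [BB, CS], proved by Cartan's averaging argument.
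- Obtaining normal forms from dilations of a normal bundle is the method of Euler-like vector fields [BLM, Me].
- The formulas in §3 are the usual ones for Calabi's ansatz [C, HS].

We use four standard facts.

**(F1)** An isometry, or a Killing field, is determined by its 1-jet at one point.

**(F2)** On a Kähler manifold, $J\nabla\tau$ is Killing if and only if $v=\nabla\tau$ is real holomorphic, if and only if $\nabla v$ commutes with $J$. In that case, with $\Delta\tau=\operatorname{tr}\nabla v$,
$$dd^c\tau=2\,\nabla d\tau(J\cdot,\cdot),\qquad d\Delta\tau=-2\operatorname{Ric}(v,\cdot).$$
The last identity combines $\operatorname{tr}\nabla^2v=\nabla\Delta\tau+\operatorname{Ric}v$, valid for gradients, with $\operatorname{tr}\nabla^2(Jv)=-\operatorname{Ric}Jv$, valid for Killing fields.

**(F3)** The complement of a proper analytic subset of a complex manifold is connected and dense. A holomorphic bijection between complex manifolds of equal dimension is a biholomorphism.

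**(F4)** A smooth even function of $s\in\mathbb R$ is a smooth function of $s^2\in[0,\infty)$ (Whitney [W]).

## 3. The Kähler form of the models

Let $E$ be a Hermitian holomorphic line bundle or a Hermitian vector space, with $\tau$ defined by (2). On $E^\times$ put
$$\theta=\frac{d^c\tau}{Q}=\frac1a\,d^c\log r .$$
Since $\mathcal H$ is a complex hyperplane field tangent to the level sets of $r$, we have $\mathcal H=\ker d\tau\cap\ker\theta$. Hence $d\tau\wedge\theta=Q(ar)^{-2}dr\wedge d^cr$ is the 2-form associated with the $\mathcal V$-part of $g$.

Let $p:E^\times\to\mathbb P(E)$ be the projection. In family A we have $\mathbb P(E)=N$ and $p=\pi$. The curvature condition and the definition of $g$ are then equivalent to
$$d\theta=2\varepsilon\,p^*\omega_h,\qquad \omega=f\,p^*\omega_h+d\tau\wedge\theta. \tag{3}$$

In family B, $E^\times$ is the tautological line bundle over $\mathbb P(E)$ with its zero section removed. The Fubini–Study metric satisfies $p^*g_{FS}=r^{-2}\operatorname{Re}\langle\,,\rangle$ on $\mathcal H$, and $dd^c\log r=2p^*\omega_{FS}$. So (3) also describes family B, with
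$$h=g_{FS}/|a|,\qquad \varepsilon=\operatorname{sgn}a,\qquad f=2|\tau-\tau_0|.$$

In both families $df/d\tau=2\varepsilon$. Therefore
$$\omega=f(\tau_j)\,p^*\omega_h+d\big((\tau-\tau_j)\theta\big)\qquad(j=0,1). \tag{4}$$
In particular $g$ is Kähler, and in family B we have simply $\omega=d((\tau-\tau_0)\theta)$.

**Lemma.** *Consider either family, allowing $h$ in family A to be any Kähler metric. Then $\tau$ is a special Kähler–Ricci potential on $E^\times$ if and only if $m=2$ or $h$ is Einstein.*

*Proof.* Let $v$ be $a$ times the radial field. Then $d\tau(v)=Q$ and $\theta(v)=0$, so $\iota_v\omega=Q\theta=d^c\tau$. This says that $v=\nabla\tau$. As $v$ is holomorphic, $J\nabla\tau$ is Killing.

The eigenvector condition says that $dd^c\tau$ and the Ricci form $\rho$ are pointwise linear combinations of $p^*\omega_h$ and $d\tau\wedge\theta$. For every function $F(\tau)$, the form
$$dd^cF=d(QF'\theta)=(QF')'\,d\tau\wedge\theta+2\varepsilon QF'\,p^*\omega_h$$
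is such a combination. This applies in particular to $F=\tau$.

If $z$ is a local holomorphic linear fibre coordinate for $p$, then (3) gives
$$\omega^m=\frac{m\,f^{m-1}Q}{a^2|z|^2}\;p^*\omega_h^{m-1}\wedge\frac i2\,dz\wedge d\bar z .$$
Hence $\rho=p^*\rho_h-\tfrac12dd^c\log(f^{m-1}Q)$. So the eigenvector condition holds exactly when $\rho_h=\kappa\,\omega_h$ for some function $\kappa$. This is automatic when $m=2$. When $m>2$, the equation $d\kappa\wedge\omega_h=0$ forces $\kappa$ to be constant. ∎

## 4. Proof of (i)

Put
$$v=\nabla\tau,\qquad u=Jv,\qquad S=\nabla v,\qquad Q=|v|^2=d\tau(v).$$
By (F2) and (F3), the set $M'=\{v\ne0\}$ is connected and dense. On $M'$ put $\theta=d^c\tau/Q$, $\mathcal V=\mathbb Cv$, and $\mathcal H=\mathcal V^\perp=\ker d\tau\cap\ker\theta$.

The operators $S$ and $\operatorname{Ric}$ are self-adjoint, complex linear, and scalar on $\mathcal H$. So they are also scalar on the complex line $\mathcal V$. Write $S=\phi$ on $\mathcal H$ and $S=\psi$ on $\mathcal V$. From $dQ=2g(Sv,\cdot)$ and (F2) we obtain, on $M'$,
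$$dQ=2\psi\,d\tau,\qquad \Delta\tau=2\psi+2(m-1)\phi,\qquad d\Delta\tau\wedge d\tau=0. \tag{5}$$

### Step 1. The Hessian at a critical point

*At a critical point $y$, the operator $S_y$ is $a(y)\ne0$ times the orthogonal projection onto a complex subspace $E_y$ of dimension $1$ or $m$. The number $|a(y)|$ is the same at all critical points.*

Let $E_y=\operatorname{im}S_y$. It is nonzero by (F1), because $u(y)=0$ and $\nabla u=JS$.

Take any nonzero $e=S_yw\in E_y$, and a curve $x(t)$ with $x(0)=y$ and $\dot x(0)=w$. Then $v(x(t))/t\to e$, so $\mathcal V_{x(t)}\to\mathbb Ce$ as $t\to0$. By continuity, $S_y$ is scalar on $\mathbb Ce$ and on $(\mathbb Ce)^\perp$.

The first property says that every nonzero vector of $E_y$ is an eigenvector. As $S_y$ is self-adjoint, it is therefore a nonzero multiple of the orthogonal projection onto $E_y$. The second property excludes $1<\dim E_y<m$, since $(\mathbb Ce)^\perp$ would then contain nonzero vectors of both $E_y$ and $\ker S_y$.

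The time-$t$ flow of $u$ is an isometry that fixes $y$ and has differential $\exp(tJS_y)$ there. By (F1), it is the identity exactly when $t\,a(y)\in2\pi\mathbb Z$. So $2\pi/|a(y)|$ is the least period of this flow, which does not depend on $y$.

### Step 2. Linearization

Let $N$ be any connected component of the critical set. The function $a(y)=\operatorname{tr}S_y^2/\operatorname{tr}S_y$ is continuous, so by Step 1 it is a constant $a$ on $N$.

*The set $N$ is a compact complex submanifold. Its holomorphic normal bundle $\pi:E\to N$ embeds biholomorphically as an open subset of $M$, in such a way that $v$ is $a$ times the radial field. For $\xi\in E_y=(T_yN)^\perp$, the curve $t\mapsto t\xi$ in $M$ starts at $y$ with velocity $\xi$.*

The holomorphic field $v$ is complete, and the flow of $u$ has period $2\pi/|a|$. We therefore get a holomorphic $\mathbb C^*$-action on $M$ by letting $e^{s+it}$ act as the time-one flow of $(sv+tu)/a$. At $y\in N$, the induced action on $T_yM=\ker S_y\oplus E_y$ is $\lambda\cdot(x,z)=(x,\lambda z)$.

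Choose a holomorphic map $\chi$ from a small metric ball about $y$ to $T_yM$, with $\chi(y)=0$ and $d\chi_y=\mathrm{id}$. The average of $\lambda^{-1}\cdot\chi(\lambda\cdot q)$ over the circle $|\lambda|=1$ is holomorphic in $q$, is circle-equivariant, and has differential $\mathrm{id}$ at $y$. It thus gives a chart $(x,z)$ near $y$ in which $u=(0,aiz)$, and hence $v=-Ju=(0,az)$.

Shrink this chart to a product of balls. In it, $N=\{z=0\}$, the $z$-directions along $N$ span $\operatorname{im}S=(TN)^\perp$, and
$$\lambda\cdot(x,z)=(x,\lambda z)\qquad\text{for }0<|\lambda|\le1 .$$
A transition map between two such charts satisfies $x'(x,\lambda z)=x'(x,z)$ and $z'(x,\lambda z)/\lambda=z'(x,z)$ near $N$. Letting $\lambda\to0$ shows that it has the form $(x,z)\mapsto(x'(x),A(x)z)$ there.

For a normal vector $\xi$ at $(x,0)$, it follows that the point
$$\Psi(\xi)=\lambda^{-1}\cdot\big(x,\lambda\,dz(\xi)\big),\qquad\lambda\ne0\text{ small},$$
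is independent of $\lambda$ and of the chart. The map $\Psi:E\to M$ is $\mathbb C^*$-equivariant. Near the zero section it is $\xi\mapsto(x,dz(\xi))$, so by equivariance it is everywhere a local biholomorphism.

Finally, $\Psi$ is injective. Indeed, $\Psi(\xi)$ determines the base point $\pi(\xi)=\lim_{\lambda\to0}\lambda\cdot\Psi(\xi)$, and the displayed formula then determines $dz(\xi)$.

From now on we regard $E$ as an open subset of $M$.

### Step 3. Two scaling identities

Give $E=(TN)^\perp$ the Hermitian metric induced by $g$, with norm function $r$. Let $\tau_0$ be the value of $\tau$ on $N$, and let $\omega_N$ be the pullback of $\omega$ to $N$. *Then, on $E^\times$,*
$$\frac{d\tau}{Q}=\frac{dr}{ar}, \tag{6}$$
$$\omega=\pi^*\omega_N+d\big((\tau-\tau_0)\theta\big). \tag{7}$$

Let $\delta_t$ denote multiplication by $t$ in $E$. For $t>0$ these maps make up the flow of $v$.

*Proof of (6).* The form $d\tau/Q$ is closed by (5), and it takes the value $1$ on $v$. By Cartan's formula it is invariant under $\delta_t$ for $t>0$.

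By Taylor's formula, the functions $t^{-2}(\tau(t\xi)-\tau_0)$ and $t^{-2}Q(t\xi)$ extend smoothly to all $(t,\xi)\in\mathbb R\times E$. Since $S=a$ on the normal spaces, their values at $t=0$ are $ar^2/2$ and $a^2r^2$. Hence
$$\frac{d\tau}{Q}=\lim_{t\to0^+}\delta_t^*\Big(\frac{d\tau}Q\Big)=\frac{d(ar^2/2)}{a^2r^2}=\frac{dr}{ar}.$$

*Consequences of (6).* First, $\theta=a^{-1}d^c\log r$. Next, the positive level sets of $r$ are connected, being bundles of odd-dimensional spheres over $N$. So $\tau$ is a function of $r$. Applying (F4) to $s\mapsto\tau(s\xi)$ for one unit vector $\xi$, we get
$$\tau=T(r^2),\qquad T\in C^\infty[0,\infty),\qquad T'(0)=a/2,\qquad Q=d\tau(v)=2ar^2\,T'(r^2).$$
Thus $T'$ never vanishes. As $\tau$ is bounded, $T$ is a diffeomorphism of $[0,\infty)$ onto $I\setminus\{\tau_1\}$, where $I$ is a compact interval with endpoints $\tau_0$ and $\tau_1$. Consequently:

> $(*)$ On $E$, the function $Q$ is a smooth function of $\tau\in I\setminus\{\tau_1\}$. It is positive on $I^\circ$ and satisfies $Q(\tau_0)=0$ and $Q'(\tau_0)=2a$. The norm $r$ satisfies (2).

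*Proof of (7).* The 1-form
$$\beta=(\tau-\tau_0)\theta=\frac{T(r^2)-T(0)}{2ar^2}\;d^c(r^2)$$
extends smoothly to $E$ and vanishes along $N$. Since $\theta$ is dilation-invariant and $\theta(v)=0$,
$$\iota_v\,d\beta=\mathcal L_v\beta=Q\theta=d^c\tau=\iota_v\omega .$$
So the closed form $\sigma=\omega-d\beta$ satisfies $\iota_v\sigma=0$. By Cartan's formula, $\sigma=\delta_t^*\sigma$ for all $t>0$. Letting $t\to0$ gives $\sigma=\delta_0^*\sigma=\pi^*\omega_N$.

### Step 4. The global structure

Let $\partial E$ be the boundary of the open set $E\subset M$. The sets $\{r\le R\}$ are compact, so $r\to\infty$ along any sequence in $E$ that converges to a point of $\partial E$. Hence $\tau=\tau_1$ on $\partial E$. The flow of $v$ preserves $\partial E$, so $Q=d\tau(v)=0$ there.

Thus $E\cap M'$ is open and closed in the connected set $M'$, which gives $M'=E^\times$. Since $M'$ is dense, $M=E\sqcup\partial E$. Therefore $\tau(M)=I$ and $N=\tau^{-1}(\tau_0)$.

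The component $N$ was arbitrary. So every critical component is either the whole minimum set or the whole maximum set of $\tau$. There are thus exactly two, $N_j=\tau^{-1}(\tau_j)$ for $j=0,1$. Their normal bundles $\pi_j:E_j\to N_j$ cover $M$, and $E_0^\times=M'=E_1^\times$.

The Hessian eigenvalues $a_0,a_1$ have opposite signs, since one belongs to a minimum and the other to a maximum. So $a_1=-a_0$ by Step 1. Applying $(*)$ at both ends shows that *$Q$ is a profile*.

Subtracting the two versions of (7) gives
$$\pi_1^*\omega_{N_1}=\pi_0^*\omega_{N_0}+(\tau_1-\tau_0)\,d\theta. \tag{8}$$
If both $N_j$ were points, then (8) would give $d\theta=0$, and (7) would give $\omega=d\tau\wedge\theta$. This form is degenerate for $m\ge2$. By Step 1, we may therefore label the two components so that $E_1$ is a line bundle. Write $E,N,\pi,a$ for $E_0,N_0,\pi_0,a_0$.

Let $*$ denote scalar multiplication in $E_1$. Because $a_1=-a$, we have $s*\xi=\xi/s$ for $\xi\in M'$ and $s\in\mathbb C^*$, where the right side is computed in $E$. Hence
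$$[\xi:s]\longmapsto\begin{cases}\xi/s\in E&\text{if }s\ne0,\\ s*\xi\in E_1&\text{if }\xi\ne0\end{cases}$$
is a well-defined holomorphic map $\mathbb P(E\oplus\mathbb C)\to M$.

This map is the identity on $E=M\setminus N_1$. The remaining points $[\xi:0]$ correspond to the $\mathbb C^*$-orbits in $M'$. These orbits are the punctured fibres of $E_1$, so those points map bijectively onto $N_1$. By (F3), *the map is a biholomorphism*.

### Step 5. Identification of the data

If $N$ is a point, (7) reads $\omega=d((\tau-\tau_0)\theta)$. By (4), this is family B.

Otherwise $E$ is a line bundle. Then $\mathcal H=\ker dr\cap\ker d^cr$ is its horizontal distribution, and $d\theta=\pi^*\eta$ with $\eta=-\Omega/a$. For $s\in I$, put $\omega_s=\omega_N+(s-\tau_0)\eta$. Identity (7) says that
$$\omega=\pi^*\omega_s+d\tau\wedge\theta\qquad\text{at points where }\tau=s\in I^\circ.$$
So $\omega_s$ is a Kähler form on $N$ for $s\in I^\circ$. At the endpoints, $\omega_{\tau_0}=\omega_N$ is nonzero, and $\omega_{\tau_1}$ is nonzero by (8).

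Fix $t\in I^\circ$. The level set $\{\tau=t\}$ is connected, being a level set of $r$. By (5), both $\Delta\tau$ and $2\psi=Q'(\tau)$ are constant on it, and hence so is $\phi$. On $\mathcal H$, (F2) gives
$$2\phi\,\omega=dd^c\tau=d(Q\theta)=Q\,\pi^*\eta .$$
Evaluating on this level set, we get $\eta=k\,\omega_t$ for a constant $k$. Thus $\omega_s=(1+k(s-t))\,\omega_t$ for all $s\in I$. There are two cases.

- If $k=0$, put $\varepsilon=0$, $f=1$ and $\omega_h=\omega_t$.
- If $k\ne0$, put $c=t-1/k$, $\varepsilon=\operatorname{sgn}k$ and $\omega_h=\tfrac12|k|\,\omega_t$. Then $\eta=2\varepsilon\,\omega_h$ and $\omega_s=2\varepsilon(s-c)\,\omega_h$. Since $\omega_s\neq0$ for all $s\in I$, we have $c\notin I$. Since $t-c=1/k$, the sign of $s-c$ on $I$ is $\varepsilon$. So $\omega_s=f(s)\,\omega_h$ with $f(s)=2|s-c|$.

In both cases (3) holds. By the Lemma, $h$ is Einstein unless $m=2$. This is family A. ∎

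## 5. Proof of (ii)

By (1) and (2), the function
$$\frac{d\log r^2}{d\tau}-\frac1{\tau-\tau_0}=\frac{2a}{Q}-\frac1{\tau-\tau_0}$$
is smooth on $I\setminus\{\tau_1\}$. So $r^2/(\tau-\tau_0)$ is smooth and nowhere zero there. Also, $\tau-\tau_0$ has the sign of $a$ on $I^\circ$. The inverse function theorem now gives
$$\tau-\tau_0=2a\,r^2\,b(r^2)$$
with $b$ smooth and positive on $[0,\infty)$. Hence $\tau$ and $(\tau-\tau_0)\theta=b(r^2)\,d^c(r^2)$ are smooth on $E$.

By (4) with $j=0$, the form $\omega$ extends smoothly to $E$; recall that $f(\tau_0)=0$ in family B. Along the zero section, the exact term in (4) equals $b(0)\,dd^c(r^2)$, which is $4b(0)$ times the Euclidean Kähler form of the fibres. In family A, the other term $f(\tau_0)\,\pi^*\omega_h$ is positive on $TN$. So in both families $\omega$ is a Kähler form on $E$.

The complement of the zero section in $\mathbb P(E\oplus\mathbb C)$ is the dual of the tautological line bundle over $\mathbb P(E)$: the point $[\xi:s]$ is the functional on $\mathbb C\xi$ that sends $\xi$ to $s$. Its norm function is $1/r$. Replacing $(r,a,\tau_0,\tau_1)$ by $(1/r,-a,\tau_1,\tau_0)$ preserves (1), (2) and $\theta$. Moreover, $f(\tau_1)>0$ in both families. The same argument, using (4) with $j=1$, therefore extends $\tau$ and the Kähler metric over this bundle too.

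By the Lemma, $\tau$ is a special Kähler–Ricci potential on the dense set $E^\times$. The Killing equation extends by continuity. At all the added points $d\tau=0$, so there is no eigenvector condition to check. ∎

**Remark.** Apart from the assertion $\dim E_y\in\{1,m\}$, Steps 1–3 and Step 4 up to (8) use only that $M$ is compact and that $\tau$ is a nonconstant Killing potential with $dQ\wedge d\tau=0$. So for every such potential, which is the setting of [D] and [DP], they show that there are exactly two critical manifolds, that $Q$ is a profile, and that (7) holds on both normal bundles.
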